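\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\it Proof.}~}{\hfill$\Box$\medskip}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\U}{{\bf U}}
\newcommand{\B}{{\bf B}}
\newcommand{\M}{{\cal M}}
\newcommand{\V}{{\cal V}}
\newcommand{\F}{{\cal F}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\no}[1]{\,{:}\,#1\,{:}\,}

\title{\Large{\bf A FELDER COMPLEX FOR QUANTUM AFFINE ALGEBRAS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Irreducible highest weight modules of the quantum affine algebra $U_q(\widehat{g})$ are resolved by two-sided complexes of Wakimoto modules.
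The result holds for every affine type, every $q$ that is not a root of unity, and all integrable and admissible highest weights.
For $U_q(\widehat{sl}(N))$ the terms of the complex are the boson modules of Awata, Odake and Shiraishi.
Each component of the differential is shown to be the only intertwiner between its source and its target, up to a scalar.
\end{abstract}

\section{Introduction}

A bosonization acts on a Fock space that is larger than the irreducible module, and the surplus states must be removed before one computes traces or correlation functions \cite{JM}.
Felder \cite{Fel} did this for the Virasoro algebra by a two-sided complex of Fock modules whose only cohomology is the irreducible module.
For affine Lie algebras such complexes are due to Bernard and Felder \cite{BF} for $\widehat{sl}(2)$, to Feigin and Frenkel \cite{FF} for integrable modules, and to Arakawa \cite{Ara} for admissible modules.

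Awata, Odake and Shiraishi \cite{AOS} bosonized $U_q(\widehat{sl}(N))$ at an arbitrary level and expected the same procedure to work there.
Konno \cite{Kon} treated $N=2$.
Kojima \cite{Koj}, who extended the bosonization to $U_q(\widehat{sl}(M|N))$, recorded that the Felder complex was still missing for $U_q(\widehat{sl}(3))$.
Arkhipov \cite{Ark2} obtained twisted BGG resolutions of quantum affine algebras for generic $q$, but not the maps between them that are needed to reach a two-sided resolution.
A complex of Felder type for the deformed $W_3$ algebra was built in \cite{FJMOP}.

In this article we construct the Felder complex of $U_q(\widehat{sl}(N))$ for every $N$ and prove that it is a resolution.
We do the same for every affine type, after characterizing the Wakimoto modules by a determinant formula.
The differential is constructed algebraically.
We prove that a nonzero screening operator with the same source and target as one of its components must be proportional to that component, but we do not derive integral formulae.

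The plan of passing to a limit of twisted BGG resolutions comes from \cite{Ark1, Ara}.
The proof in \cite{Ara} uses semi-infinite cohomology of Lie algebras and Fiebig's equivalence \cite{Fie}, and we replace these by two arguments.
First, we let $q$ and the highest weight vary, and show that a Wakimoto module is determined by its behavior in codimension one.
This identifies the boson modules with limits of twisted Verma modules.
Second, we find a contracting homotopy of the localized BGG complex, which produces the missing maps between the twisted resolutions.
The homotopy refines an argument of Heckenberger and Kolb \cite{HK}.

Section \ref{S2} sets up the algebra and its Verma modules.
Section \ref{S3} describes the Wakimoto modules and states the first main result.
Section \ref{S4} states the second main result, the Felder complex.
Section \ref{S5} contains the proofs, and Section \ref{S6} some remarks.
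Appendix \ref{AA} establishes the properties of the twisting functors, and Appendix \ref{AB} treats the limit $q\to1$ of the raising currents.

\section{$U_q(\widehat{g})$}
\label{S2}

Here we fix the notation and list the known results (U1)--(U4) that we use.

\subsection{Chevalley generator}

Let $\widehat{g}$ be an affine Kac--Moody algebra, twisted or untwisted \cite{Kac}, with Cartan matrix $(A_{i,j})_{0\leq i,j\leq r}$, simple roots $\alpha_i$, root lattice $Q\supset Q_+$, null root $\delta$ and Weyl group $W$.
We normalize the invariant form so that the $d_i=(\alpha_i|\alpha_i)/2$ are coprime positive integers, and fix $\rho$ with $(\rho|\alpha_i)=d_i$.
Let $P(\nu)$ be Kostant's partition function, and let $\Delta_+$ be the set of positive {\it real} roots.
We set
\[
x\cdot\mu=x(\mu+\rho)-\rho,\qquad n_\beta(\mu)=\frac{2(\mu+\rho|\beta)}{(\beta|\beta)},
\]
so that $s_\beta\cdot\mu=\mu-n_\beta(\mu)\beta$.
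For $\nu\in Q$ let $\bar\nu$ be the linear combination of $\alpha_1,\dots,\alpha_r$ congruent to $\nu$ modulo ${\bf Q}\delta$.
We write $\bar\nu\geq0$ if its coefficients are non-negative. Then $\Delta_+$ is the disjoint union of
\[
\Delta^\uparrow=\{\beta\in\Delta_+\mid\bar\beta\geq0\},\qquad
\Delta^\downarrow=\{\beta\in\Delta_+\mid\bar\beta\leq0\}.
\]

Let $v$ be an indeterminate, $v_i=v^{d_i}$ and $[n]_v=(v^n-v^{-n})/(v-v^{-1})$.
The quantum group over $\C(v^{1/2})$ has generators $e_i,f_i,K_\nu$ $(\nu\in Q)$ and relations $K_0=1$, $K_\nu K_{\nu'}=K_{\nu+\nu'}$,
\begin{gather*}
K_\nu e_jK_{-\nu}=v^{(\nu|\alpha_j)}e_j,\qquad K_\nu f_jK_{-\nu}=v^{-(\nu|\alpha_j)}f_j,\qquad
[e_i,f_j]=\delta_{i,j}\frac{K_{\alpha_i}-K_{-\alpha_i}}{v_i-v_i^{-1}},\\
\sum_{t=0}^{1-A_{i,j}}(-1)^t\begin{bmatrix}1-A_{i,j}\\ t\end{bmatrix}_{v_i}x_i^{1-A_{i,j}-t}x_jx_i^t=0\qquad(i\neq j,\ x=e,f).
\end{gather*}
Let $\Lambda$ be the ring obtained from $\C[v^{\pm1/2}]$ by inverting all $v^n-1$ $(n\geq1)$, and let $\U$ be the $\Lambda$-subalgebra generated by $e_i,f_i,K_\nu$.

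Throughout, $q\in\C^\times$ is not a root of unity, and a value of $\log q$ is fixed.
By $U_q(\widehat{g})$ we mean the specialization of $\U$ at $v^{1/2}=q^{1/2}$.
Our results pull back to the complex algebra presented by the above relations, which surjects onto it.
Modules are graded by weights, and homomorphisms preserve the grading.
A module lies in ${\cal O}$ if its weight spaces are finite-dimensional and its weights lie in finitely many sets $\zeta-Q_+$.

\medskip\noindent
{\bf (U1)} We have $\U=\U^-\otimes\U^0\otimes\U^+$, and $\U^-_{-\nu}$ is free of rank $P(\nu)$ \cite[3.2, 33.1]{Lus}.

\medskip\noindent
{\bf (U2)} Lusztig's automorphism $\tau_i=T''_{i,1}$ of $\U$ satisfies $\tau_i(K_\nu)=K_{s_i\nu}$ and $\tau_i(f_i)=-K_{-\alpha_i}e_i$.
If $s_{k_1}\cdots s_{k_n}$ is reduced, then $\tau_{k_1}\cdots\tau_{k_{n-1}}(f_{k_n})\in\U^-$ \cite[37.1, 40.1]{Lus}.
With $\B_i=\U^-\cap\tau_i(\U^-)$ and $\B_i'=\tau_i^{-1}(\B_i)$, multiplication gives
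\begin{equation}\label{rank1}
\U^-\cong\B_i\otimes\Lambda[f_i]\cong\B_i'\otimes\Lambda[f_i].
\end{equation}
This is \cite[38.1]{Lus}. It holds over $\Lambda$ because $\B_i$ and $\B'_i$ are the kernels of the two skew derivations dual to $f_i$, and the $[t]_{v_i}$ $(t\geq1)$ are invertible.

\medskip\noindent
{\bf (U3)} Let $m=n_{\alpha_i}(\mu)\in\Z_{>0}$, and let $V$ be a quotient of the Verma module $M(\mu)$ in which $f_i^m$ kills the highest weight vector.
Then $V$ carries an invertible operator ${\sf t}_i$, given by a universal formula in $e_i,f_i,K_{\alpha_i}$, which reflects weights by $s_i$ and satisfies ${\sf t}_iu=\tau_i(u){\sf t}_i$ for all $u$.
This is stated in \cite[37.1]{Lus} for integrable modules.
It extends to our case because, on the largest such quotient, the matrix elements of ${\sf t}_iu-\tau_i(u){\sf t}_i$ are Laurent polynomials in the $v^{(\mu|\alpha_j)}$ $(j\neq i)$ that vanish for all large integral $n_{\alpha_j}(\mu)$.

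\subsection{Family of modules}

Let $R$ be obtained from $\Lambda[z_0^{\pm1/2},\dots,z_r^{\pm1/2}]$ by inverting all $z_\delta^{2n}v^{2n(\rho|\delta)}-1$ $(n\geq1)$, where $z_\nu=\prod z_i^{\nu_i}$ for $\nu=\sum\nu_i\alpha_i$.
It is a noetherian unique factorization domain.
We call a weight $\mu$ {\it non-critical} if $q^{2(\mu+\rho|\delta)}$ is not a root of unity.
Such a weight defines a specialization $R\to\C$ by $z_i^{1/2}\mapsto q^{(\mu|\alpha_i)/2}$.
We therefore regard the elements of $R$ as functions of $q$ and of a variable weight $\mu$.
The substitutions $\mu\mapsto x\cdot\mu$ $(x\in W)$ and $\mu\mapsto\mu+\nu$ $(\nu\in Q)$ are automorphisms of $R$.

A {\it family} is a graded $\U\otimes_\Lambda R$-module $\V=\bigoplus_{\nu\in Q_+}\V_{\mu-\nu}$ such that $\V_{\mu-\nu}$ is projective of rank $P(\nu)$ over $R$, and $K_{\nu'}$ acts on it by $z_{\nu'}v^{-(\nu'|\nu)}$.
Its specialization at a non-critical weight $\mu$ is denoted by $V(\mu)$.
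Examples are the Verma family $\M=\M(\mu)$ and its graded dual $\M^\vee$, taken with respect to the anti-involution $e_i\leftrightarrow f_i$, $K_\nu\mapsto K_\nu$.
The irreducible quotient of $M(\mu)$ is denoted by $L(\mu)$.

A generator of the free module $\V_\mu$ determines homomorphisms
\begin{equation}\label{sandwich}
\M\longrightarrow\V\longrightarrow\M^\vee,
\end{equation}
whose composite is the Shapovalov form. For $\beta\in\Delta_+$ and $m\in\Z$ we set
\[
\phi_{\beta,m}=z_\beta^2v^{2(\rho|\beta)-m(\beta|\beta)}-1,\qquad\mbox{so that}\quad
\phi_{\beta,m}(\mu)=q^{(\beta|\beta)(n_\beta(\mu)-m)}-1.
\]
We say that $\V$ has {\it type} $S\subset\Delta_+$ if, for all $\nu\in Q_+$ and up to a unit of $R$,
\begin{equation}\label{type}
\det\big(\M_{\mu-\nu}\to\V_{\mu-\nu}\big)=\prod_{\beta\in S}\prod_{m\geq1}\phi_{\beta,m}^{P(\nu-m\beta)}.
\end{equation}

\noindent
{\bf (U4)} The family $\M^\vee$ has type $\Delta_+$.
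Up to a factor in $\C(v^{1/2})$ this is the Shapovalov determinant formula \cite[4.1.16]{Jos}, the contributions of the imaginary roots being units of $R$.
That factor is the extreme coefficient in the $z_i$, which is the determinant of the Drinfeld pairing up to a unit.
It is a unit of $\Lambda$, since the pairing stays non-degenerate whenever $v$ is specialized to a number that is not a root of unity \cite{Tan}.

\section{Wakimoto module}
\label{S3}

We first recall the boson modules of $U_q(\widehat{sl}(N))$, and then characterize them in a way that makes sense for every type.

\subsection{Boson}

Let $\widehat{g}=\widehat{sl}(N)$, and let $\mu$ be a weight of level $k=(\mu|\delta)$.
We use bosons $a^i_m$ $(m\neq0,\ 1\leq i<N)$ and $b^{i,j}_m,c^{i,j}_m,Q_b^{i,j},Q_c^{i,j}$ $(m\in\Z,\ 1\leq i<j\leq N)$.
Omitting a common superscript $i,j$, their nonzero commutators are
\begin{gather*}
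[a^i_m,a^j_{-m}]=\tfrac1m[(k+N)m]_q[A_{i,j}m]_q,\\
[b_m,b_{-m}]=-m,\qquad[c_m,c_{-m}]=m,\qquad[b_0,Q_b]=-1,\qquad[c_0,Q_c]=1.
\end{gather*}
The oscillators $b_m,c_m$ $(m\neq0)$ of \cite{AOS, Koj} are $[m]_q/m$ times ours. We set
\begin{align*}
a^i_\pm(z)&=\pm(\mu|\alpha_i)\log q\pm(q-q^{-1})\sum_{m>0}a^i_{\pm m}z^{\mp m},&
b_\pm(z)&=\pm b_0\log q\pm\sum_{m>0}\frac{q^m-q^{-m}}{m}b_{\pm m}z^{\mp m},\\
b(z;\epsilon)&=Q_b+b_0\log z-\sum_{m\neq0}\frac{b_m}{m}q^{-\epsilon|m|}z^{-m},&
c(z)&=Q_c+c_0\log z-\sum_{m\neq0}\frac{c_m}{m}z^{-m}.
\end{align*}
We also set $\xi(z)=\no{e^{-c(z)}}$, $\eta_0={\rm Res}_z\no{e^{c(z)}}$ and
\begin{gather*}
G(z)=\no{e^{b(z;0)+c(z)}}=\sum_mG_mz^{-m},\qquad
B(z)=-z\,\partial_z\xi(z)\no{e^{-b(z;0)}}=\sum_mB_mz^{-m},\\
B_\pm(z)=-\frac{\xi(qz)-\xi(q^{-1}z)}{q-q^{-1}}\no{e^{-b(z;\mp1)}}.
\end{gather*}
By convention $b_\pm^{i,i}(z)=0$ and $G^{i,i}(z)=1$.

Let $|\mu\rangle$ be killed by $a^i_m$ $(m>0)$ and $b^{i,j}_m,c^{i,j}_m$ $(m\geq0)$.
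The Fock space is generated from $|\mu\rangle$ by the negative modes and by $e^{\pm(Q^{i,j}_b+Q^{i,j}_c)}$.
Let $F^{\rm bos}(\mu)$ be the common kernel of the $\eta_0^{i,j}$ in it; this is the Wakimoto module in the sense of \cite{Kon, Koj}.
The modes $B_m,G_m$ form a $\beta\gamma$ system, $[B_m,G_n]=\delta_{m+n,0}$, and the bosonization theorem for this system \cite{FMS}, \cite[7.2]{Fr2} gives
\begin{equation}\label{fock}
F^{\rm bos}(\mu)=\C\big[a^i_{-m},\,B^{i,j}_{-m},\,G^{i,j}_{1-m}\ ;\ m\geq1\big]\,|\mu\rangle.
\end{equation}
With $\alpha_{i,j}=\alpha_i+\cdots+\alpha_{j-1}$, the operators $a^i_m$, $B^{i,j}_m$, $G^{i,j}_m$ have weights $m\delta$, $\alpha_{i,j}+m\delta$, $-\alpha_{i,j}+m\delta$.
So $F^{\rm bos}(\mu)$ has the character of $M(\mu)$.

\subsection{Bosonization}

We abbreviate
\begin{gather*}
r^{l,i}_\pm(z)=\begin{cases}
b_\pm^{l,i+1}(q^{\pm(l-1)}z)-b_\pm^{l,i}(q^{\pm l}z)&(l\leq i),\\
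b_\pm^{i,l}(q^{\pm l}z)-b_\pm^{i+1,l}(q^{\pm(l-1)}z)&(l>i),\end{cases}\\
A^{i,j}_\pm(z)=a^i_\pm(q^{\pm\frac{k+N}{2}}z)+\sum_{l=j}^Nr^{l,i}_\pm(q^{\pm k}z).
\end{gather*}
The currents $X^{\pm,i}(z)=\sum_mX^{\pm,i}_mz^{-m-1}$ and $\Psi^i_\pm(z)$ of \cite{AOS} are given by $\Psi^i_\pm(q^{\pm k/2}z)=e^{A_\pm^{i,1}(z)}$ and
\begin{align}
zX^{+,i}(z)&=\sum_{j=1}^i\no{G^{j,i}(q^{j-1}z)B_+^{j,i+1}(q^{j-1}z)\,e^{\sum_{l<j}r_+^{l,i}(z)}},\label{X+}\\
zX^{-,i}(z)&=\sum_{j=1}^{i-1}\no{G^{j,i+1}(q^{-k-j}z)B_-^{j,i}(q^{-k-j}z)\,e^{A_-^{i,j+1}(z)}}
+\sum_{\epsilon=\pm}\frac{\epsilon}{q-q^{-1}}\no{G^{i,i+1}(q^{\epsilon(k+i)}z)\,e^{A_\epsilon^{i,i+1}(z)}}\nonumber\\
&\quad-\sum_{j=i+2}^N\no{G^{i,j}(q^{k+j-1}z)B_+^{i+1,j}(q^{k+j-1}z)\,e^{A_+^{i,j}(z)}}.\label{X-}
\end{align}
They satisfy the Drinfeld relations of $U_q(\widehat{sl}(N))$ at level $k$ \cite[Corollary 2]{AOS}.

These formulae define a family $\F^{\rm bos}$.
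Indeed, $\eta_0^{i,j}$ anticommutes with $G^{i,j}(z)$ and $B_\pm^{i,j}(z)$, and commutes with all other factors, so each term preserves $F^{\rm bos}(\mu)$.
The mode $X_m^{\pm,i}$ has weight $\pm\alpha_i+m\delta$.
In the monomial basis of (\ref{fock}) all matrix elements lie in $R$, and the Drinfeld relations hold in $R$ because they hold on a Zariski dense set.
The Chevalley generators are iterated $q$-commutators of modes, multiplied by Cartan elements \cite[(2.30)--(2.34)]{AOS}, so $\U$ acts.
Conversely, the modes are given by elements of $\U$, up to powers of the scalar $q^{k/2}$ \cite{Beck}.

We can now state {\bf the first main result}.

\begin{thm}\label{thm1}
{\rm (i)} For every affine $\widehat{g}$ there is, up to isomorphism, exactly one family $\F$ of type $\Delta^\uparrow$.

{\rm (ii)} For $\widehat{g}=\widehat{sl}(N)$ we have $\F^{\rm bos}\cong\F$. In particular $F^{\rm bos}(\mu)\cong F(\mu)$ for every non-critical $\mu$.
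\end{thm}

We call $F(\mu)$ the {\it Wakimoto module} of $U_q(\widehat{g})$ with highest weight $\mu$.
Part (ii) contains the determinant formula (\ref{type}), with $S=\Delta^\uparrow$, for the boson modules. Its classical counterpart is due to Frenkel \cite{Fr1}.

\section{Felder complex}
\label{S4}

This Section describes the resolution for an arbitrary affine $\widehat{g}$.

We call $\lambda$ {\it tame} if $q^x\neq1$ for every nonzero $x\in\Z+2(\lambda|Q)$.
This is automatic if the $(\lambda|\alpha_i)$ are rational, and also if they are real and $|q|\neq1$.
If $\lambda$ is tame, so is every $\mu\in W\cdot\lambda+Q$, and then $\phi_{\beta,m}(\mu)=0$ if and only if $n_\beta(\mu)=m$.
We call $\lambda$ {\it regular dominant} if it is tame and
\[
(\lambda+\rho|\delta)\neq0,\qquad n_\beta(\lambda)\notin\Z_{\leq0}\quad(\beta\in\Delta_+).
\]
All dominant integral weights, and all admissible weights in the sense of Kac and Wakimoto, are regular dominant for every $q$.

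For regular dominant $\lambda$ let $\Delta_+(\lambda)=\{\beta\in\Delta_+\mid n_\beta(\lambda)\in\Z\}$.
Let $W(\lambda)$ be the group generated by the corresponding reflections, and set $\Omega=W(\lambda)\cdot\lambda$.
For $\mu\in\Omega$ the set $I(\mu)=\{\beta\in\Delta_+(\lambda)\mid n_\beta(\mu)<0\}$ is finite. We define
\[
\ell(\mu)=|I(\mu)|,\qquad\deg\mu=|I(\mu)\cap\Delta^\uparrow|-|I(\mu)\cap\Delta^\downarrow|.
\]
The second number is the semi-infinite length of \cite{FF}.
We write $\mu\to\mu'$ if $\deg\mu'=\deg\mu+1$ and $\mu'=s_\beta\cdot\mu$ for some $\beta\in\Delta_+(\lambda)$. We set
\[
C^p=\bigoplus_{\mu\in\Omega,\ \deg\mu=p}F(\mu)\qquad(p\in\Z).
\]
These sums may be infinite, but their weight spaces are finite-dimensional.

Our {\bf second main result} is the following.

\begin{thm}\label{thm2}
Let $\lambda$ be regular dominant.

{\rm (i)} Let $\mu,\mu'\in\Omega$ and $\deg\mu'=\deg\mu+1$. Then $\Hom(F(\mu),F(\mu'))$ is one-dimensional if $\mu\to\mu'$, and is zero otherwise.

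{\rm (ii)} One can choose nonzero homomorphisms $d_{\mu,\mu'}:F(\mu)\to F(\mu')$, for all pairs $\mu\to\mu'$, whose sum $d$ makes
\[
\cdots\stackrel{d}{\longrightarrow}C^{-1}\stackrel{d}{\longrightarrow}C^0\stackrel{d}{\longrightarrow}C^1\stackrel{d}{\longrightarrow}\cdots
\]
a complex of $U_q(\widehat{g})$-modules with
\[
H^0(C)\cong L(\lambda),\qquad H^p(C)=0\quad(p\neq0).
\]
\end{thm}

For instance, let $\widehat{g}=\widehat{sl}(N)$ and let $\lambda$ be dominant integral of level $k$.
Write the elements of $W(\lambda)=W$ as $t_\gamma x$, with $\gamma$ in the finite root lattice and $x$ a permutation of length $\ell(x)$.
The weight $t_\gamma x\cdot\lambda$ has classical part $x(\bar\lambda+\bar\rho)-\bar\rho+(k+N)\gamma$ and degree $\ell(x)-2(\bar\rho|\gamma)$.
For $N=2$, labelling the modules by $(\mu|\alpha_1)$, we get the complex considered in \cite{Kon}:
\[
\cdots\to F_{-l-2+2(k+2)}\to F_l\to F_{-l-2}\to F_{l-2(k+2)}\to\cdots.
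\]

\begin{cor}\label{cor}
Let $\mu\to\mu'$. Every linear operator $F(\mu)\to F(\mu')$ that commutes with $U_q(\widehat{g})$ is a multiple of $d_{\mu,\mu'}$.
In particular, for $\widehat{sl}(N)$, any nonzero intertwiner $F^{\rm bos}(\mu)\to F^{\rm bos}(\mu')$ obtained by integrating screening currents is the corresponding component of the differential, up to a scalar.
\end{cor}

\section{Proof of main results}
\label{S5}

We prove Theorem \ref{thm1} in \S\ref{S51}--\ref{S52}, and Theorem \ref{thm2} in \S\ref{S53}--\ref{S54}.

\subsection{Families in codimension one}
\label{S51}

The $\phi_{\beta,m}$ $(\beta\in\Delta_+,\ m\in\Z)$ are squarefree and pairwise coprime, because they have the form (monomial)$\,-1$ with pairwise non-proportional exponents.
A prime factor $\p$ of $\phi_{\beta,m}$ with $m\geq1$ is called a {\it $(\beta,m)$-wall}.
In its residue field $\Bbbk$ the element $v$ is transcendental over $\C$, and no other $\phi_{\beta',m'}$ vanishes.
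By (U4) both maps in (\ref{sandwich}) are injective, so we regard every family as a lattice $\M\subset\V\subset\M^\vee$.

\begin{lem}\label{local}
Let $\V$ be a family and $\p$ a prime of height one. If $\p$ is not a wall, then $\M_\p=\V_\p=\M^\vee_\p$.
If $\p$ is a $(\beta,m)$-wall, then exactly one of the following holds.

{\rm (a)} $\V_\p=\M_\p$. In this case $\V\otimes\Bbbk$ has a singular vector of weight $\mu-m\beta$.

{\rm (b)} $\V_\p=\M^\vee_\p$. In this case $\V\otimes\Bbbk$ surjects onto the Verma module of highest weight $\mu-m\beta$.

\noindent
The family has type $S$ if and only if {\rm (b)} holds precisely at the walls with $\beta\in S$.
If $\V,\V'$ have types $S\subset S'$, then $\V\subset\V'$, with equality in weight $\mu-\nu$ unless $\nu\in\beta+Q_+$ for some $\beta\in S'\setminus S$.
\end{lem}

\begin{pf}
The first assertion is (U4). Let $\p$ be a $(\beta,m)$-wall and put ${\cal Q}=\M_\p^\vee/\M_\p$.
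By (U4), ${\cal Q}_{\mu-\nu}$ has length $P(\nu-m\beta)$.
So the top weight space of ${\cal Q}$ is a copy of $\Bbbk$ of weight $\mu-m\beta$, and it generates a nonzero quotient of the Verma module $M_\Bbbk(\mu-m\beta)$.

This Verma module is irreducible by (U4).
Indeed, for $m'\geq1$ the function $\phi_{\beta',m'}(\mu-m\beta)$ equals $\phi_{\beta',m''}(\mu)$ for some $m''\in\Z$, and $m''=m'+2m\neq m$ if $\beta'=\beta$.
Comparing lengths, we see that ${\cal Q}\cong M_\Bbbk(\mu-m\beta)$ is irreducible.
Hence $\V_\p/\M_\p$ is $0$ or ${\cal Q}$.
In the first case the top weight space of the radical of the Shapovalov form gives a singular vector. In the second case $\V\otimes\Bbbk$ surjects onto ${\cal Q}$.

The determinant in (\ref{type}) has valuation $0$ at $\p$ in case (a), and $P(\nu-m\beta)$ in case (b). This gives the criterion for the type.
The last assertion follows because a finitely generated projective $R$-module is the intersection of its localizations at the primes of height one.
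\end{pf}

Next we introduce the twisting functors; compare \cite{Ark1, Ark2, AL}.
The powers of $f_i$ form an Ore set in $\U$ (Lemma \ref{ore}).
For a module $V$, let $T_iV$ be the cokernel of $V\to V[f_i^{-1}]$, with $u\in\U$ acting as $\tau_i(u)$ and with the weights reflected by $s_i$.
The functor $T_i$ commutes with direct limits and with change of the base ring.
The following is proved in Appendix \ref{AA}. In (T1) and (T2) the base ring is any field that is a $\Lambda$-algebra.

\begin{prop}\label{twist}
{\rm (T1)} If $s_{i_1}\cdots s_{i_n}$ is reduced, then $f_{i_1}$ is injective on $T_{i_2}\cdots T_{i_n}M(\mu)$.

{\rm (T2)} On the modules in ${\cal O}$ on which $f_i$ is injective, $T_i$ is fully faithful and preserves short exact sequences.

{\rm (T3)} There is a homomorphism $\iota:\M(\mu)\to T_i\M(s_i\cdot\mu)$ that is bijective on the top weight spaces.
After a change of base ring it is an isomorphism if and only if all $\phi_{\alpha_i,m}(\mu)$ $(m\geq1)$ become invertible.
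\end{prop}

Let $(i_1,i_2,\dots)$ be an infinite reduced word. We set
\begin{gather*}
w_n=s_{i_1}\cdots s_{i_n},\qquad\beta_n=w_{n-1}\alpha_{i_n},\qquad
\M^n=T_{i_1}\cdots T_{i_n}\M(w_n^{-1}\cdot\mu),\\
\iota_n=T_{i_1}\cdots T_{i_{n-1}}(\iota):\M^{n-1}\longrightarrow\M^n.
\end{gather*}
Note that $n_{\alpha_{i_n}}(w_{n-1}^{-1}\cdot\mu)=n_{\beta_n}(\mu)$.

\begin{prop}\label{limit}
$\M^n$ is a family of type $\{\beta_1,\dots,\beta_n\}$, and $\iota_n$ is the inclusion of lattices up to a unit.
In each weight, $\iota_n$ is bijective for large $n$, and $\varinjlim\M^n$ is a family of type $\{\beta_1,\beta_2,\dots\}$.
\end{prop}

\begin{pf}
Let $\V$ be a family such that $f_i$ is injective on $\V$ over every residue field of $R$.
Then $f_i$ is split injective on each weight space, so $\V/f_i\V$ has projective weight spaces.
The module $\V[f_i^{-1}]/\V$ is filtered by copies of $\V/f_i\V$ shifted by $t\alpha_i$ $(t\geq1)$.
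Since $e^{-\mu}\ch(\V/f_i\V)$ is invariant under $s_i$, it follows that $T_i\V$ is a family with highest weight $s_i\cdot\mu$.
By (T1), therefore, $\M^n$ is a family.

We determine its type by induction on $n$.
By (T3), $\iota_n$ is an isomorphism at every prime of height one other than the $(\beta_n,m)$-walls.
In particular it is the multiplication by a nonzero $c\in R$ between the two lattices, and $c$ is a unit at those primes.
Let $\p$ be a $(\beta_n,m)$-wall.
Over $\Bbbk$ the map $\iota$ is nonzero and not an isomorphism, and the same holds for $\iota_n$ by (T1) and (T2).
By induction $\M^{n-1}_\p=\M_\p$, which is generated by its top weight space.
Hence $c$ is a unit at $\p$, and $\M^n_\p\neq\M_\p$.
So $c$ is a unit of $R$, and Lemma \ref{local} gives all the assertions.
\end{pf}

\subsection{Proof of Theorem \ref{thm1}}
\label{S52}

\noindent
$\bullet$~{\it Part} (i). Uniqueness is contained in Lemma \ref{local}.
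For existence, take a translation $t_\gamma\in W$ with $(\gamma|\alpha_i)<0$ for $1\leq i\leq r$.
Since $t_\gamma^{-n}\beta=\beta+n(\beta|\gamma)\delta$, the inversion sets $\{\beta\in\Delta_+\mid t_\gamma^{-n}\beta<0\}$ increase with $n$, and their union is $\Delta^\uparrow$.
So there is an infinite reduced word with
\begin{equation}\label{word}
\{\beta_1,\beta_2,\dots\}=\Delta^\uparrow.
\end{equation}
We fix it from now on. By Proposition \ref{limit} we may take $\F=\varinjlim\M^n$.

\medskip\noindent
$\bullet$~{\it Part} (ii). For $1\leq a<b\leq N$ and $n\in\Z$ we define operators $E^{a,b}_n$ of weight $\alpha_{a,b}+n\delta$ by
\[
E_n^{a,a+1}=X_n^{+,a},\qquad E^{a,b+1}_n=[E_n^{a,b},X_0^{+,b}].
\]
This weight is a positive root for $n\geq0$, and a negative root for $n<0$.
Let $\p$ be a $(\beta,m)$-wall with residue field $\Bbbk$, and put $V=\F^{\rm bos}\otimes\Bbbk$.
Since $v$ is transcendental in $\Bbbk$, Lemma \ref{classical} applies to $V$.

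Suppose that $\beta\in\Delta^\uparrow$.
A singular vector is killed by all $E_n^{a,b}$ with $n\geq0$.
By Lemma \ref{classical}(1), $V$ has no singular vector of weight $\mu-m\beta$. So case (a) of Lemma \ref{local} is impossible.

Suppose that $\beta\in\Delta^\downarrow$.
By Lemma \ref{classical}(2), $V_{\mu-m\beta}$ is spanned by images of operators $E^{a,b}_n$ with $n<0$.
Hence it maps to zero in any quotient of highest weight $\mu-m\beta$. So case (b) is impossible.

Thus $\F^{\rm bos}$ has type $\Delta^\uparrow$, and $\F^{\rm bos}\cong\F$ by (i).\hfill$\Box$

\subsection{BGG complex}
\label{S53}

Let $\lambda$ be regular dominant. We use the following standard facts \cite[Section 2]{KT}.
The group $W(\lambda)$ is a Coxeter group. Its simple reflections are the $s_\beta$ with $\beta$ in the set $\Pi(\lambda)$ of those $\beta\in\Delta_+(\lambda)$ for which $s_\beta$ permutes $\Delta_+(\lambda)\setminus\{\beta\}$.
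The map $y\mapsto y\cdot\lambda$ is a bijection $W(\lambda)\to\Omega$ that takes the Coxeter length to $\ell$.
For $\zeta\in\Omega$ and $\beta\in\Delta_+(\lambda)$ we have $\ell(s_\beta\cdot\zeta)>\ell(\zeta)$ if and only if $n_\beta(\zeta)>0$.
If $\zeta\neq\lambda$, then $n_\beta(\zeta)<0$ for some $\beta\in\Pi(\lambda)$.

We write $\zeta\rhd\zeta'$ if $\ell(\zeta)=\ell(\zeta')+1$ and $\zeta=s_\beta\cdot\zeta'$ for some $\beta\in\Delta_+(\lambda)$. These are the covering relations of the Bruhat order.

\begin{lem}\label{jantzen}
Let $\zeta'\in\Omega$.

{\rm (1)} The irreducible subquotients of $M(\zeta')$ are of the form $L(\zeta)$, where $\zeta\in\Omega$ and either $\zeta=\zeta'$ or $\ell(\zeta)>\ell(\zeta')$.

{\rm (2)} If $\ell(\zeta)=\ell(\zeta')+1$, the multiplicity $[M(\zeta'):L(\zeta)]$ is $1$ if $\zeta\rhd\zeta'$, and $0$ otherwise.

{\rm (3)} Let $\zeta=s_\beta\cdot\zeta'\rhd\zeta'$. Then $\Hom(M(\zeta),M(\zeta'))\neq0$.
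If $\V$ is a family of type $S$ and $\beta\notin S$, then $L(\zeta)$ does not occur in the kernel of $M(\zeta')\to V(\zeta')$.
\end{lem}

\begin{pf}
We restrict a family $\V$ of type $S$ to the formal line $\mu=\zeta'+t\rho$.
There $\phi_{\beta,m}$ has a simple zero if $n_\beta(\zeta')=m$, and is a unit otherwise.
Let $J^j\subset M(\zeta')$ be the image of $\M\cap t^j\V$.
Then $J^1$ is the kernel of $M(\zeta')\to V(\zeta')$, and (\ref{type}) gives the Jantzen sum formula
\[
\sum_{j\geq1}\ch J^j=\sum_{\beta\in S,\ n_\beta(\zeta')\in\Z_{>0}}\ch M(s_\beta\cdot\zeta').
\]
For $\V=\M^\vee$, $J^1$ is the maximal submodule, and (1) follows by induction on the height of $\zeta'-\zeta$.
If $\ell(\zeta)=\ell(\zeta')+1$, then by (1) the module $L(\zeta)$ occurs on the right side only through a term with $s_\beta\cdot\zeta'=\zeta$, and there it occurs once.
This gives (2) and the second part of (3).

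Finally, $(q,\zeta')$ lies on a $(\beta,m)$-wall with $m=n_\beta(\zeta')$.
At the generic point of this wall $\M$ has a singular vector of weight $\mu-m\beta$, by Lemma \ref{local}.
This is a closed condition, so it holds at $(q,\zeta')$.
\end{pf}

We call an index $i$ {\it integral} if $\alpha_i\in\Delta_+(\lambda)$. Then $\alpha_i\in\Pi(\lambda)$ and $s_i\cdot\Omega=\Omega$.
If $i$ is not integral, then $s_i\cdot\lambda$ is regular dominant with orbit $s_i\cdot\Omega$, the index $i$ is not integral for it either, and $\zeta\mapsto s_i\cdot\zeta$ preserves $\ell$ and $\rhd$.
By $U_q(sl(2))$ theory and tameness, we have for $\zeta\in\lambda+Q$:
\begin{equation}\label{sl2}
\mbox{if a nonzero vector of weight $\zeta$ is killed by $e_i$ and by a power of $f_i$, then $n_{\alpha_i}(\zeta)\in\Z_{>0}$.}
\end{equation}

\begin{lem}\label{transport}
Let $i$ be non-integral. Then $f_i$ is injective on all modules in ${\cal O}$ with weights in $\lambda+Q$, and $T_i$ is exact and fully faithful on them. Moreover
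\[
T_iM(\zeta)\cong M(s_i\cdot\zeta),\qquad T_iL(\zeta)\cong L(s_i\cdot\zeta)\qquad(\zeta\in\lambda+Q).
\]
Every $\beta\in\Pi(\lambda)$ is carried to a simple root of $\widehat{g}$ by a sequence of non-integral reflections.
\end{lem}

\begin{pf}
The $f_i$-torsion vectors form a submodule, which is zero by (\ref{sl2}). Now (T2) and (T3) apply.
The module $T_iL(\zeta)$ is a nonzero quotient of $M(s_i\cdot\zeta)$.
A singular vector in it of weight $s_i\cdot\zeta'$ gives a nonzero map $M(\zeta')\to L(\zeta)$ by (T2), so $\zeta'=\zeta$. Hence $T_iL(\zeta)$ is irreducible.

If $\beta\in\Pi(\lambda)$ is not simple, choose $j$ with $(\beta|\alpha_j)>0$.
Then $s_\beta\alpha_j$ is negative, so $j$ is not integral, and $s_j\beta\in\Pi(s_j\cdot\lambda)$ has smaller height.
\end{pf}

\begin{lem}\label{embed}
For $\zeta\in\Omega$ the space $\Hom(M(\zeta),M(\lambda))$ is one-dimensional, and is spanned by an injection.
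\end{lem}

\begin{pf}
We use induction on $\ell(\zeta)$, for all $\lambda$ at once.
If $\zeta\neq\lambda$, choose $\beta\in\Pi(\lambda)$ with $n_\beta(\zeta)<0$. By Lemma \ref{transport} we may assume $\beta=\alpha_i$.
By (\ref{rank1}), powers of $f_i$ applied to the highest weight vectors give embeddings $M(\zeta)\subset M(s_i\cdot\zeta)$ and $M(s_i\cdot\lambda)\subset M(\lambda)$.
The first one and the induction hypothesis give an injection $M(\zeta)\to M(\lambda)$.

The quotient $M(\lambda)/M(s_i\cdot\lambda)$ is $f_i$-torsion.
By (\ref{sl2}), every singular vector of weight $\zeta$ in $M(\lambda)$ therefore lies in $M(s_i\cdot\lambda)$.
By (T3) we have $M(\zeta)\cong T_iM(s_i\cdot\zeta)$ and $M(s_i\cdot\lambda)\cong T_iM(\lambda)$. So (T2) gives
\[
\Hom(M(\zeta),M(\lambda))=\Hom(M(\zeta),M(s_i\cdot\lambda))\cong\Hom(M(s_i\cdot\zeta),M(\lambda)),
\]
and the last space is one-dimensional by induction.
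\end{pf}

Let $M_\zeta\subset M(\lambda)$ be the image of $M(\zeta)$.
By Lemmas \ref{jantzen}(3) and \ref{embed}, $M_\zeta\subset M_{\zeta'}$ whenever $\zeta\rhd\zeta'$.
A Bruhat interval of length two is a square, and one can attach signs to the covering relations so that their product around every square is $-1$ \cite[Section 10]{BGG}, \cite[9.2]{Kum}.
For any such choice the signed inclusions make
\[
D^{-p}=\bigoplus_{\zeta\in\Omega,\ \ell(\zeta)=p}M_\zeta
\]
a complex $D$, which we call a {\it BGG complex} of $\Omega$.
If $i$ is non-integral, Lemmas \ref{transport} and \ref{embed} show that $T_iD$ is the BGG complex of $s_i\cdot\Omega$ with the transported signs.
For integral $i$ we have the following key lemma. The shift of a complex is $X[-1]^p=X^{p-1}$, with differential $-d$.

\begin{lem}\label{homotopy}
Let $i$ be integral. Then $D[f_i^{-1}]$ is contractible.
There is a chain map $\theta:D\to T_iD[-1]$ that sends $M_\zeta$ to $T_iM_{s_i\cdot\zeta}$ by a nonzero multiple of $\iota$ if $n_{\alpha_i}(\zeta)>0$, and kills $M_\zeta$ if $n_{\alpha_i}(\zeta)<0$.
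\end{lem}

\begin{pf}
Write $D=D_+\oplus D_-$ according to the sign of $n_{\alpha_i}(\zeta)$, and let $d_{\epsilon\epsilon'}:D_{\epsilon'}\to D_\epsilon$ be the components of the differential.
By the lifting property of the Bruhat order, $\zeta\rhd\zeta'$ and $n_{\alpha_i}(\zeta)<0<n_{\alpha_i}(\zeta')$ force $\zeta=s_i\cdot\zeta'$.
So $d_{+-}$ is the direct sum of the signed inclusions $M_{s_i\cdot\zeta}\subset M_\zeta$ with $n_{\alpha_i}(\zeta)>0$.
The smaller module is generated by a power of $f_i$ applied to the generator of the larger one.
Hence $d_{+-}$ becomes bijective after inverting $f_i$.

Define $h$ on $D[f_i^{-1}]$ to be $d_{+-}^{-1}$ on $D_+[f_i^{-1}]$ and zero on $D_-[f_i^{-1}]$.
On $D_-[f_i^{-1}]$ we have $dh+hd=hd_{+-}=1$.
On $D_+[f_i^{-1}]$ we have $dh+hd=1+d_{--}h+hd_{++}$.
This equals $1$, because $d^2=0$ gives $d_{++}d_{+-}+d_{+-}d_{--}=0$. So $h$ is a contracting homotopy.

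Let $\bar h:D\to D[f_i^{-1}]/D$ be induced by $h$.
Since $dh+hd$ maps $D$ into $D$, we have $d\bar h+\bar hd=0$.
The image of $\bar h$ is the subcomplex
\[
\bigoplus_{n_{\alpha_i}(\zeta)>0}M_\zeta/M_{s_i\cdot\zeta}\ \subset\ \bigoplus_{n_{\alpha_i}(\zeta)>0}M_{s_i\cdot\zeta}[f_i^{-1}]/M_{s_i\cdot\zeta}.
\]
The operator ${\sf t}_i$ of (U3) acts on this subcomplex and commutes with its differential.
We set $\theta={\sf t}_i\bar h$.
Then $\theta(ux)=\tau_i(u)\theta(x)$, so $\theta$ is a chain map $D\to T_iD[-1]$.
For $n_{\alpha_i}(\zeta)>0$ it restricts to a nonzero map $M_\zeta\to T_iM_{s_i\cdot\zeta}$.
This is a multiple of $\iota$, since the target has a one-dimensional space of weight $\zeta$.
\end{pf}

\begin{prop}\label{bgg}
The only cohomology of $D$ is $H^0(D)\cong L(\lambda)$.
\end{prop}

\begin{pf}
Let $L(\zeta)$ be a subquotient of $H^p(D)$. Then $\zeta\in\Omega$ by Lemma \ref{jantzen}(1).
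Suppose $\zeta\neq\lambda$, and choose $\beta\in\Pi(\lambda)$ with $n_\beta(\zeta)<0$.
By Lemma \ref{transport} we may assume $\beta=\alpha_i$.
Localization is exact, so Lemma \ref{homotopy} shows that $H^p(D)$, and hence $L(\zeta)$, is $f_i$-torsion. This contradicts (\ref{sl2}).
So $L(\lambda)$ is the only irreducible subquotient of the cohomology.
The weight $\lambda$ occurs in $D$ exactly once, in degree $0$, and the assertion follows.
\end{pf}

For dominant integral $\lambda$ this proposition is proved in \cite{HK}.

\subsection{Proof of Theorem \ref{thm2}}
\label{S54}

We use the word (\ref{word}).
The set $\Omega_n=w_n^{-1}\cdot\Omega$ is the orbit of a regular dominant weight $\lambda_n$.
We call the $n$-th step {\it integral} if $i_n$ is integral for $\Omega_{n-1}$, that is, if $\beta_n\in\Delta_+(\lambda)$.
Let $c_n$ be the number of integral steps among the first $n$.

Starting from a BGG complex $D_0$ of $\Omega$, we choose BGG complexes $D_n$ of $\Omega_n$ as follows.
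At an integral step we put $D_n=D_{n-1}$, and Lemma \ref{homotopy} gives a chain map $D_{n-1}\to T_{i_n}D_n[-1]$.
At a non-integral step we transport the signs, so that $D_{n-1}\cong T_{i_n}D_n$.
Applying $T_{i_1}\cdots T_{i_{n-1}}$, we obtain an inductive system
\[
C_0\to C_1\to C_2\to\cdots,\qquad C_n=T_{i_1}\cdots T_{i_n}D_n[-c_n].
\]
As a module, $C_n=\bigoplus_{\mu\in\Omega}M^n(\mu)$.
The map $C_{n-1}\to C_n$ kills $M^{n-1}(\mu)$ if $\beta_n\in I(\mu)$.
Otherwise it sends $M^{n-1}(\mu)$ to $M^n(\mu)$ by a nonzero multiple of $\iota_n$.

\medskip\noindent
$\bullet$~{\it The terms of the limit.}
In passing from $n-1$ to $n$, the number $\ell(w_n^{-1}\cdot\mu)$ is unchanged at a non-integral step.
At an integral step it drops by one if $\beta_n\in I(\mu)$, and rises by one otherwise.
Hence $M^n(\mu)$ lies in degree
\begin{equation}\label{degree}
c_n-\ell(w_n^{-1}\cdot\mu)=-\ell(\mu)+2\,\big|I(\mu)\cap\{\beta_1,\dots,\beta_n\}\big|.
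\end{equation}
The set $I(\mu)$ is finite.
So for large $n$ the degree (\ref{degree}) equals $\deg\mu$, and the transition maps on this summand are nonzero multiples of $\iota_n$.
By Proposition \ref{limit}, $C=\varinjlim C_n$ is a complex with the terms $C^p$ of Section \ref{S4}.
Let $d_{\mu,\mu'}$ denote the components of its differential.

\medskip\noindent
$\bullet$~{\it The cohomology.}
Fix $n$ and put $X_j=T_{i_{j+1}}\cdots T_{i_n}D_n[c_j-c_n]$.
We show by descending induction on $j$ that the only cohomology of $X_j$ is $L(\lambda_j)$, in degree $0$.
For $j=n$ this is Proposition \ref{bgg}.
By (T1), $f=f_{i_j}$ is injective on $X_j$, so we have an exact sequence of complexes
\[
0\to X_j\to X_j[f^{-1}]\to X_j[f^{-1}]/X_j\to0.
\]
The middle term has only the cohomology $L(\lambda_j)[f^{-1}]$, in degree $0$.

If the $j$-th step is non-integral, it follows that $T_{i_j}X_j$ has only the cohomology $T_{i_j}L(\lambda_j)\cong L(\lambda_{j-1})$, in degree $0$.
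If it is integral, then $L(\lambda_j)[f^{-1}]=0$.
So $T_{i_j}X_j$ has only one cohomology, in degree $-1$, namely $L(\lambda_j)$ twisted by $\tau_{i_j}$.
By (U3) this is isomorphic to $L(\lambda_j)=L(\lambda_{j-1})$.
The induction is complete, and $C_n=X_0$ has only the cohomology $L(\lambda)$, in degree $0$.

Since $\Omega\subset\lambda-Q_+$, only finitely many $\mu\in\Omega$ contribute to a given weight.
By Proposition \ref{limit}, $C_n\to C$ is therefore bijective in that weight for large $n$.
Hence $H^p(C)=0$ for $p\neq0$, and $\ch H^0(C)=\ch L(\lambda)$. The last equality implies $H^0(C)\cong L(\lambda)$.

\medskip\noindent
$\bullet$~{\it The homomorphisms.}
Let $\deg\mu'=\deg\mu+1$.
Take any $n$ so large that $\beta_j\notin I(\mu)\cup I(\mu')$ for all $j>n$, and put $\zeta=w_n^{-1}\cdot\mu$ and $\zeta'=w_n^{-1}\cdot\mu'$.
By (\ref{degree}) we have $\ell(\zeta)=\ell(\zeta')+1$. So $\mu\to\mu'$ if and only if $\zeta\rhd\zeta'$.

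Let $\V$ be the limit family of Proposition \ref{limit} for the word $(i_{n+1},i_{n+2},\dots)$.
It has type $S=\{w_n^{-1}\beta_j\mid j>n\}$, and $F(\mu')=T_{i_1}\cdots T_{i_n}V(\zeta')$.
Each module $T_{i_{j+1}}\cdots T_{i_n}V(\zeta')$ is a specialization of such a limit family, so it lies in ${\cal O}$.
The operator $f_{i_j}$ is injective on it, by (T1) and passage to the limit. Hence (T2) gives
\begin{equation}\label{hom}
\Hom(M^n(\mu),F(\mu'))\cong\Hom(M(\zeta),V(\zeta')).
\end{equation}
The dimension of the right side is at most $[V(\zeta'):L(\zeta)]=[M(\zeta'):L(\zeta)]$.
By Lemma \ref{jantzen}(2) this is $1$ if $\mu\to\mu'$, and $0$ otherwise.
The same bound holds for $\Hom(F(\mu),F(\mu'))$, which is the inverse limit of the spaces (\ref{hom}).

It remains to show that $d_{\mu,\mu'}\neq0$ when $\mu\to\mu'$. Let $\mu'=s_\beta\cdot\mu$ with $\beta\in\Delta_+(\lambda)$.
Under (\ref{hom}), the composite of $M^n(\mu)\to F(\mu)$ with $d_{\mu,\mu'}$ corresponds to a nonzero multiple of
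\begin{equation}\label{composite}
M(\zeta)\hookrightarrow M(\zeta')\longrightarrow V(\zeta').
\end{equation}
Since $n_\beta(\mu')=-n_\beta(\mu)$, we have $\beta\in I(\mu)\cup I(\mu')$.
So the positive root $\pm w_n^{-1}\beta$, whose reflection exchanges $\zeta$ and $\zeta'$, does not lie in $S$.
By Lemma \ref{jantzen}(3), $L(\zeta)$ does not occur in the kernel of the second map in (\ref{composite}).
Hence (\ref{composite}) is nonzero. This proves Theorem \ref{thm2}.\hfill$\Box$

\medskip\noindent
{\it Proof of Corollary \ref{cor}.}~
An operator that commutes with the $K_\nu$ preserves weights modulo $\Z\delta$.
So its homogeneous components are homomorphisms $F(\mu)\to F(\mu'+n\delta)$ with $n\in\Z$.
By Lemma \ref{jantzen}(1), such a component vanishes unless $\Omega$ meets $\Omega+n\delta$.
The function $(\zeta+\rho|\zeta+\rho)$ is constant on each of these two sets, and the two values differ by $2n(\lambda+\rho|\delta)$.
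Hence only $n=0$ contributes, and Theorem \ref{thm2}(i) applies.\hfill$\Box$

\section{Concluding remarks}
\label{S6}

Outside type $A^{(1)}$ our Wakimoto modules are defined by Theorem \ref{thm1}(i), and we have not given a bosonization of them.
The proof of Theorem \ref{thm1}(ii), however, uses only two properties of the boson modules: they form a family, and they satisfy Lemma \ref{classical}.
Any bosonization with the analogous two properties yields the same modules $F(\mu)$, and hence the Felder complex of Theorem \ref{thm2}.

Three questions are not settled here.
The first is to write each $d_{\mu,\mu'}$ as an explicit integral of screening currents, presumably with theta function kernels as in \cite{FJMOP}.
By Corollary \ref{cor} it is now enough to show that such an integral is a nonzero intertwiner. After normalization, the relation $d^2=0$ and the cohomology then follow from Theorem \ref{thm2}.
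The second is to lift the vertex operators to chain maps of the complex.
The third is the case of the superalgebra $U_q(\widehat{sl}(M|N))$ of \cite{Koj}, which we have not treated.

\appendix

\section{Twisting functor}
\label{AA}

This Appendix proves Proposition \ref{twist}. We write $f=f_i$.

\begin{lem}\label{ore}
The powers of $f$ form a left and right Ore set in every subalgebra of $\U$ that contains $f$. The same holds after any change of base ring.
\end{lem}

\begin{pf}
Let ${\sf l},{\sf r}$ be the left and right multiplications by $f$.
We claim that every $u\in\U$ is killed by a product of operators ${\sf l}-v^c{\sf r}$ $(c\in\Z)$.
This is clear for $K_\nu$, $f$ and $e_j$ $(j\neq i)$.
It holds for $e_i$ because $({\sf l}-{\sf r})e_i$ is a combination of $K_{\pm\alpha_i}$.
For $f_j$ $(j\neq i)$ it is the Serre relation, written as $\prod_{t=0}^{-A_{i,j}}({\sf l}-v_i^{A_{i,j}+2t}{\sf r})f_j=0$.

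The property is stable under linear combinations. It is stable under products because, in a polynomial ring,
$\prod_{c,c'}(x-v^{c+c'}z)$ lies in the ideal generated by $\prod_c(x-v^cy)$ and $\prod_{c'}(y-v^{c'}z)$.
Here $x,y,z$ stand for the insertion of $f$ before, between and after the two factors. This proves the claim.

If a product of $n$ such operators kills $u$, then $f^{nt}u\in\B f^t$ and $uf^{nt}\in f^t\B$ for all $t$, where $\B$ is the subalgebra generated by $u$ and $f$.
\end{pf}

\noindent
$\bullet$~{\it Proof of} (T1).
Let $y$ be the image of some $f_i$ under an automorphism of $\U$.
For a module $V$ over a subalgebra containing $y$, let $\Gamma_yV$ be the cokernel of $V\to V[y^{-1}]$.
By Lemma \ref{ore}, $\Gamma_y$ is well defined and commutes with restriction to a smaller subalgebra containing $y$. It also commutes with direct sums.
We call $(y_1,\dots,y_n)$ {\it regular} on $V$ if each $y_j$ is injective on $\Gamma_{y_{j-1}}\cdots\Gamma_{y_1}V$.

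Put $k_j=i_{n+1-j}$ and $y_j=\tau_{k_1}\cdots\tau_{k_{j-1}}(f_{k_j})\in\U^-$.
A Verma module is free of rank one over $\U^-$, so it suffices to show that $(y_1,\dots,y_n)$ is regular on $\U^-$.
We use induction on $n$, and write $i=k_1$.
The element $y_1=f$ is injective on $\U^-$, by (\ref{rank1}) and the anti-automorphism of $\U^-$ that fixes the $f_j$.
By (U2), $y_j\in\B_i$ and $y_j'=\tau_i^{-1}(y_j)\in\B_i'$ for $j\geq2$.

By induction $(y_2',\dots,y_n')$ is regular on $\U^-$.
By (\ref{rank1}), $\B_i'$ is a direct summand of the left $\B_i'$-module $\U^-$, so this sequence is regular on $\B_i'$.
Applying $\tau_i$, we see that $(y_2,\dots,y_n)$ is regular on $\B_i$.
Finally $\Gamma_f\U^-=\bigoplus_{t\geq1}\B_if^{-t}$ is a free left $\B_i$-module, so $(y_2,\dots,y_n)$ is regular on it.

\medskip\noindent
$\bullet$~{\it Proof of} (T2).
Exactness follows from the exactness of localization and the snake lemma.
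Let $f$ be injective on $V,V'\in{\cal O}$, and let $\psi:V[f^{-1}]/V\to V'[f^{-1}]/V'$ be a homomorphism.
For a weight $\zeta$ and large $n$, neither $V$ nor $V'$ has the weight $\zeta+n\alpha_i$.
In that weight, $\psi$ is thus a map from $V[f^{-1}]$ to $V'[f^{-1}]$.
Hence
\[
\tilde\psi(x)=f^n\psi(f^{-n}x)\qquad(n\gg0)
\]
is the unique graded lift $V[f^{-1}]\to V'[f^{-1}]$ of $\psi$ that commutes with $f$. Being a lift, it maps $V$ to $V'$.

It remains to show that $\tilde\psi$ commutes with every homogeneous $u$.
Write $f^{-n}u=u'f^{-n'}$. For homogeneous $x$ we have
\[
f^{-n}\tilde\psi(ux)=\tilde\psi(u'f^{-n'}x)\equiv u'\tilde\psi(f^{-n'}x)=f^{-n}u\tilde\psi(x)\pmod{V'}.
\]
For large $n$ both sides have a weight that does not occur in $V'$, so they are equal.
Thus $\psi$ comes from a unique homomorphism $V\to V'$.

\medskip\noindent
$\bullet$~{\it Proof of} (T3).
Let $x$ and $x'$ be the generators of $\M(\mu)$ and $\M(s_i\cdot\mu)$. By (\ref{rank1}),
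\[
\M(\mu)=\bigoplus_{t\geq0}R\,\B_i'f^tx,\qquad T_i\M(s_i\cdot\mu)=\bigoplus_{t\geq0}R\,\B_if^{-t-1}x'.
\]
The top weight space of the second module has weight $\mu$ and is spanned by $f^{-1}x'$. We define $\iota$ by $\iota(x)=f^{-1}x'$.
The $U_q(sl(2))$ relations give
\[
e_if^{-t}x'=[t]_{v_i}\,[n_{\alpha_i}(\mu)-t]_{v_i}\,f^{-t-1}x',
\]
and the coefficient is a unit times $\phi_{\alpha_i,t}(\mu)$ for $t\geq1$.
Since $\tau_i(f)=-K_{-\alpha_i}e_i$, for $b\in\B_i'$ we obtain
\[
\iota(bf^tx)=({\rm unit})\prod_{m=1}^t\phi_{\alpha_i,m}(\mu)\cdot\tau_i(b)f^{-t-1}x'.
\]
As $\tau_i:\B_i'\to\B_i$ is bijective, (T3) follows.\hfill$\Box$

\section{Limit $q\to1$}
\label{AB}

This Appendix supplies the lemma used in \S\ref{S52}.

\begin{lem}\label{classical}
Let $\Bbbk$ be a field over $R$ in which $v$ is transcendental over $\C$, and let $V=\F^{\rm bos}\otimes\Bbbk$.

{\rm (1)} If a nonzero vector of $V_{\mu-\nu}$ is killed by all $E_n^{a,b}$ with $n\geq0$, then $\bar\nu\leq0$.

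{\rm (2)} If $V_{\mu-\nu}$ is not spanned by the images of the $E_n^{a,b}$ with $n<0$, then $\bar\nu\geq0$.
\end{lem}

\begin{pf}
By (\ref{X+}), the matrix elements of $E_n^{a,b}$ in the monomial basis of (\ref{fock}) are Laurent polynomials in $v$ alone.
For given $\nu$, each assertion says that a certain finite matrix has maximal rank. So it suffices to prove it at $v=1$.

At $v=1$ we have $zX^{+,i}(z)=\sum_{j\leq i}G^{j,i}(z)B^{j,i+1}(z)$. By induction on $b$ this gives
\[
\sum_nE^{a,b}_nz^{-n}=B^{a,b}(z)+\sum_{j<a}G^{j,a}(z)B^{j,b}(z).
\]
Give the modes of $G$, $B$ and $a^i$ the charges $1$, $-1$ and $0$.
Then $E_n^{a,b}$ is the sum of $B_n^{a,b}$ and an operator of charge zero.

In case (1), the component of lowest charge of the vector is killed by all $B_n^{a,b}=\partial/\partial G^{a,b}_{-n}$ $(n\geq0)$.
So it contains no variable $G$, and $\bar\nu\leq0$.

In case (2), take a nonzero linear form on $V_{\mu-\nu}$ that kills the images.
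Its restriction to the highest charge on which it is nonzero kills the images of all $B_n^{a,b}$ $(n<0)$.
So $V_{\mu-\nu}$ contains a monomial without any variable $B$, and $\bar\nu\geq0$.
\end{pf}

\end{document}
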